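\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Log}{\mathbf{L}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\res}{{\restriction}}

\title[Modal logics of normal spaces]{Completeness of extensions of the Grzegorczyk logic for normal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from infinitely many supercompact cardinals, we obtain a model in which every extension of the Grzegorczyk logic with the finite model property is the logic of a normal space. We prove that this statement implies the existence of infinitely many measurable cardinals, and that it does not follow from their existence. Its restriction to finite rooted posets whose principal ideals are lattices is equivalent to their existence. These results extend the theorem of Bezhanishvili, Bezhanishvili, Lucero-Bryan and van Mill on the four-element diamond.
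\end{abstract}

\maketitle

\section{Introduction}

In the topological semantics of modal logic, formulas denote subsets of a space $X$, and $\Box$ and $\lozenge$ denote interior and closure. The formulas that always denote the whole space form an extension $\Log(X)$ of $\mathbf{S4}$. McKinsey and Tarski \cite{mt} proved that $\mathbf{S4}$ is the logic of every separable metric space without isolated points. Scattered spaces validate the stronger Grzegorczyk logic $\Grz$, which is the logic of the finite posets. A finite poset is itself a topological space, but it is Hausdorff only in trivial cases. One therefore wants to know which logics belong to spaces with good separation properties.

For metrizable spaces the list is short. Bezhanishvili, Gabelaia and Lucero-Bryan \cite{metric} showed that it consists of $\mathbf{S4}$, $\mathbf{S4.1}$, $\Grz$ and the logics $\Grz_n$ of the finite posets of depth at most $n$. Bezhanishvili and Harding \cite{stone} realized these logics, together with $\mathbf{S4.2}$ and $\mathbf{S4.1.2}$, by Stone spaces. A scattered Stone space with a further logic was found in \cite{scattered}.

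For normal spaces the problem depends on set theory. In 2021, Bezhanishvili, Bezhanishvili, Lucero-Bryan and van Mill \cite{diamond} proved that the logic of the diamond, the four-element Boolean lattice, is the logic of a normal space if and only if there is a measurable cardinal. This leaves the general problem: can the logic of every finite poset be the logic of a normal space, and are measurable cardinals enough for this?

We show that the answer to the first part is consistently positive and that the answer to the second is negative. Our main result is the following.

\begin{theorem}\label{main}
If there are infinitely many supercompact cardinals, then in some generic extension every extension of $\Grz$ with the finite model property is the logic of a scattered normal space.
\end{theorem}

The same spaces work for intuitionistic logic and for the provability logic $\mathbf{GL}$.

\begin{corollary}\label{cor}
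In the model of Theorem \ref{main}, every superintuitionistic logic with the finite model property is the logic of a normal space. So is every extension of $\mathbf{GL}$ with the finite model property, when $\lozenge$ is read as the derived set operator.
\end{corollary}

Call a poset \emph{locally a lattice} if each of its principal ideals is a lattice. Finite trees, finite lattices and the frames of Medvedev's logic are examples. For this class we determine the exact hypothesis.

\begin{theorem}\label{equivalence}
The following are equivalent in $ZFC$.
\begin{enumerate}
\item[(a)] There are infinitely many measurable cardinals.
\item[(b)] For every finite rooted poset $F$ that is locally a lattice, $\Log(F)$ is the logic of a scattered paracompact Hausdorff space.
\item[(c)] For every such $F$, $\Log(F)$ is the logic of a normal space.
\end{enumerate}
\end{theorem}

The lattice condition cannot be removed from this theorem.

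\begin{theorem}\label{inner}
There is a finite rooted poset $G$ such that, in the canonical inner model $L[\langle U_n:n<\omega\rangle]$ with $\omega$ measurable cardinals, $\Log(G)$ is not the logic of any normal space.
\end{theorem}

\begin{remark}
Thus the conclusion of Theorem \ref{main} implies outright that there are infinitely many measurable cardinals, while the converse implication fails. We do not determine its exact consistency strength.
\end{remark}

Section \ref{prelim} contains the modal and set-theoretic tools. Theorems \ref{main}, \ref{equivalence} and \ref{inner} are proved in Sections \ref{secmain}, \ref{secequiv} and \ref{secinner}, respectively. Section \ref{remarks} discusses the hypotheses and lists two questions.

\section{Some preliminaries}\label{prelim}

\subsection{Preliminaries from modal logic and topology}

All modal logics below are normal; see \cite{cz} for the basic notions. A valuation $\nu$ on a space $X$ assigns subsets of $X$ to the variables. It is extended to all formulas by the Boolean operations and the rule $\nu(\lozenge\varphi)=\cl\nu(\varphi)$. We let $\Log(X)$ be the set of all $\varphi$ such that $\nu(\varphi)=X$ for every $\nu$. The logic of a topological sum is the intersection of the logics of its summands.

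For an element $v$ of a preorder $F$, put $\up v=\{w:v\le w\}$ and $\down v=\{w:w\le v\}$. We call $v$ a \emph{root} if $\up v=F$. We regard $F$ as a space whose open sets are the upward closed sets, so that $\Log(F)$ is its usual Kripke logic. A map $g$ between preorders is a \emph{p-morphism} if $g[\up v]=\up g(v)$ for all $v$. An extension of $\Grz$ has the finite model property if and only if it is an intersection of logics of finite rooted posets.

Normal spaces are assumed to be $T_1$. A $T_1$ space is \emph{ultranormal} if any two disjoint closed sets are separated by a clopen set. A space is a \emph{$P_\kappa$-space} if every intersection of fewer than $\kappa$ open sets is open. We use two elementary facts throughout. A point $y$ lies in $\cl A$ if and only if $A$ belongs to some ultrafilter converging to $y$, and $A$ is a neighborhood of $y$ if and only if $A$ belongs to every such ultrafilter.

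Let $H$ be a finite rooted preorder. An \emph{$H$-partition} of a space $O$ is a partition $\langle O_h:h\in H\rangle$ into nonempty sets such that, for $y\in O_h$,
\[
y\in\cl O_{h'}\iff h\le h'.
\]
An $H$-partition of a poset is the same thing as a p-morphism onto $H$. The next lemma is the topological form of an observation of Fine \cite{fine}.

\begin{lemma}\label{fine}
Suppose $\Log(X)=\Log(F)$, where $F$ is a finite rooted poset.
\begin{enumerate}
\item[(a)] Some open subspace of $X$ has an $F$-partition.
\item[(b)] If an open subspace of $X$ has an $H$-partition, then for some $v\in F$ there is a p-morphism from $\up v$ onto $H$.
\item[(c)] At most $|F|$ ultrafilters converge to any point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be a root of $H$. Let $\psi$ say that exactly one of the variables $p_h$, $h\in H$, is true, and let $\chi_H$ be
\[
p_r\wedge\Box\Big(\psi\wedge\bigwedge_{h\le h'}(p_h\to\lozenge p_{h'})\wedge\bigwedge_{h\not\le h'}(p_h\to\neg\lozenge p_{h'})\Big).
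\]
This formula can be made true at a point $x$ exactly when some open neighborhood $O$ of $x$ has an $H$-partition with $x\in O_r$. Every smaller open neighborhood then has one too. The same formulas are satisfiable in $X$ and in $F$, so (a) and (b) follow.

A single formula expresses that no point lies in the closures of $|F|+1$ pairwise disjoint sets. It is valid in $F$ and hence in $X$. Since finitely many distinct ultrafilters contain pairwise disjoint sets, this gives (c).
\end{proof}

\begin{definition}
Let $F$ be a finite rooted poset. An \emph{$F$-space} is a $T_1$ space $X$ with an $F$-partition $\langle X_w:w\in F\rangle$ such that, whenever $y\in X_v$ and $v\le w$, exactly one ultrafilter containing $X_w$ converges to $y$. We denote this ultrafilter by $u(y,w)$.
\end{definition}

By uniqueness, $u(y,w)$ is generated by $X_w$ together with the neighborhoods of $y$. It is principal exactly when $w=v$. The sets $X_{\le w}=\bigcup_{v\le w}X_v$ are closed. Every $F$-space is scattered: if $w$ is maximal such that $A\cap X_w\ne\emptyset$, then the points of $A\cap X_w$ are isolated in $A$.

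The ultrafilters $u(y,w)$ are automatically coherent. Coherent systems with one ultrafilter for each node of a frame were used, for trees and normal measures, by Golshani and Zoghifard \cite{gz}.

\begin{lemma}\label{coherence}
Suppose $X$ is an $F$-space, $v\le w\le e$, $y\in X_v$ and $A\subseteq X$. Then
\[
A\in u(y,e)\iff\{z\in X_w:A\in u(z,e)\}\in u(y,w).
\]
\end{lemma}

\begin{proof}
The set on the right is contained in $\cl(A\cap X_e)$. If it belongs to $u(y,w)$, then $y\in\cl(A\cap X_e)$, and so $A\in u(y,e)$. For the converse, apply this to $X\setminus A$.
\end{proof}

\begin{lemma}\label{logic}
If $X$ is an $F$-space, then $\Log(X)=\Log(F)$. When $\lozenge$ is read as the derived set operator, the logic of $X$ is the Kripke logic of $(F,<)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a valuation on $X$ and let $y\in X_v$. Define a valuation $\nu_y$ on $\up v$ by $\nu_y(p)=\{w\ge v:\nu(p)\in u(y,w)\}$. We claim that
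\[
w\in\nu_y(\varphi)\iff\nu(\varphi)\in u(y,w)
\]
for all $\varphi$ and all $w\ge v$. The Boolean steps of the induction are clear. For the modal step, observe that
\[
X_w\cap\cl A=\bigcup_{e\ge w}\{z\in X_w:A\in u(z,e)\}.
\]
The union is finite. By Lemma \ref{coherence}, it belongs to $u(y,w)$ if and only if $A\in u(y,e)$ for some $e\ge w$. This proves the claim. As $u(y,v)$ is principal at $y$, it follows that $\Log(F)\subseteq\Log(X)$.

For the reverse inclusion, the map $S\mapsto\bigcup_{w\in S}X_w$ is a Boolean embedding of $\mathcal P(F)$ into $\mathcal P(X)$ that commutes with closure.

Finally, $z\in X_w$ is a limit point of $A$ if and only if $A\in u(z,e)$ for some $e>w$. So the same proof, with $e>w$ in place of $e\ge w$, gives the second assertion.
\end{proof}

\subsection{Preliminaries from set theory}

Our reference for large cardinals is \cite{kanamori}. The \emph{completeness} of a nonprincipal ultrafilter is the largest $\lambda$ for which it is $\lambda$-complete. It is either $\omega$ or a measurable cardinal.

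\begin{lemma}\label{product}
Let $\kappa_i$, $i\in I$, be finitely many distinct infinite cardinals, and let $U_i$ be a $\kappa_i$-complete ultrafilter on a set of size $\kappa_i$. Then the sets $\prod_{i\in I}A_i$, where $A_i\in U_i$, generate an ultrafilter.
\end{lemma}

\begin{proof}
Let $\kappa_j$ be the largest of the cardinals, and write the product as $R\times\kappa_j$, where $|R|<\kappa_j$. Given $B\subseteq R\times\kappa_j$, there is $A_j\in U_j$ that is contained in or disjoint from each section $\{\alpha:(r,\alpha)\in B\}$. Then $B\cap(R\times A_j)=S\times A_j$ for some $S\subseteq R$, and we finish by induction.
\end{proof}

An uncountable regular cardinal $\kappa$ is \emph{strongly compact} if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Every supercompact cardinal is strongly compact. For $\lambda\ge\kappa$, let $\mathrm{Add}(\kappa,\lambda)$ be the poset of partial functions from $\lambda$ to $2$ of size less than $\kappa$. For inaccessible $\kappa$, it is $\kappa$-directed closed and $\kappa^+$-c.c.

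\begin{theorem}[Laver \cite{laver}, Apter \cite{apter}]\label{laver}
Given infinitely many supercompact cardinals, there is a generic extension with infinitely many cardinals $\kappa$ that are supercompact and remain so after any $\kappa$-directed closed forcing.
\end{theorem}

The rest of this subsection is needed only in Section \ref{secinner}. Let $U_n$ be a normal measure on $\kappa_n$, where $\kappa_0<\kappa_1<\cdots$. Put $\kappa_{-1}=0$ and call the interval $[\kappa_{n-1},\kappa_n)$ the \emph{$n$th block}. A set $A$ of ordinals is \emph{large} if $A\cap\kappa_n\in U_n$ for all $n$.

A \emph{shape} is a function $l:\omega\to\omega$ with finite support. Shapes are added and ordered pointwise. Let $T^l$ consist of the subsets of $\sup_n\kappa_n$ that have exactly $l(n)$ elements in the $n$th block, for each $n$. If $m\le l$ and $t\in T^l$, then $t\res m\in T^m$ is obtained by keeping the first $m(n)$ elements of $t$ in the $n$th block. For $s\in T^m$, let $U^l_s$ be the filter on $T^l$ generated by the sets
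\[
\{t\in T^l:t\res m=s\text{ and }t\setminus s\subseteq A\},\qquad A\text{ large}.
\]
It is an ultrafilter, by Rowbottom's theorem and Lemma \ref{product}. We write $U^l$ for $U^l_\emptyset$. The $U^l$ are the finite products of the measures $U_n$. For $m\le k\le l$ and $s\in T^m$, inspection of the generators gives
\begin{equation}\label{fubini}
B\in U^l_s\iff\{t\in T^k:B\in U^l_t\}\in U^k_s.
\end{equation}

The next theorem is a standard consequence of the theory of iterated ultrapowers; see \cite{kunen} for one measure and \cite{mitchell} for sequences of measures.

\begin{theorem}\label{kunen}
In the canonical model $L[\langle U_n:n<\omega\rangle]$, every countably complete ultrafilter is isomorphic to $U^l$ for some shape $l$.
\end{theorem}

We also use the following well-known property of normal measures.

\begin{lemma}\label{seed}
If $g:T^l\to\kappa_n$ maps $U^l$ to $U_n$, then $g(t)\in t$ for $U^l$-almost all $t$.
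\end{lemma}

\begin{proof}
Suppose $g(t)\notin t$ almost everywhere. The number of elements of $t$ below $g(t)$ is constant almost everywhere, and $g$ is regressive in each of the other elements. Using \eqref{fubini} and normality, we eliminate these other elements one by one, beginning with the largest. This gives $g':[\kappa_n]^{<\omega}\to\kappa_n$ with $g(t)=g'(t\cap g(t))$ almost everywhere. So $g(t)$ is almost never closed under $g'$, although the set of ordinals closed under $g'$ belongs to $U_n$.
\end{proof}

\section{Completeness of extensions of $\Grz$ with respect to normal spaces}\label{secmain}

This section is devoted to Theorem \ref{main}. We build an $F$-space by adding the elements of $F$ one at a time, from the root upwards. To add an element while keeping the space normal, we represent an algebra of clopen sets as a quotient of a power set algebra.

A theorem of van Douwen, presented in \cite{vanmill}, says that the \v Cech--Stone compactification of a $P$-space embeds into that of a discrete space. This is enough for one step, but the resulting ultrafilters need not be countably complete, so the step cannot be repeated. The next lemma is a $\kappa$-complete version of that theorem. Its use of translations and of a chain condition is adapted from the classical proof.

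\begin{lemma}\label{quotient}
Suppose $\kappa$ is strongly compact and remains so after forcing with $\mathrm{Add}(\kappa,\lambda)$, for every $\lambda\ge\kappa$. Let $\mathcal B$ be a field of subsets of a set $K$ that is closed under unions of at most $2^\kappa$ sets. Then there are a nonempty set $D$ and a Boolean homomorphism $h$ from $\mathcal P(D)$ onto $\mathcal B$ such that
\begin{enumerate}
\item $h$ preserves intersections of fewer than $\kappa$ sets,
\item $h(\{d\})=\emptyset$ for every $d\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathcal B=\{b_i:i<\lambda\}$, where $\lambda\ge\kappa$ and repetitions are allowed. Let $\mathbb A$ be the Boolean completion of $\mathbb P=\mathrm{Add}(\kappa,\lambda)$. Let $\dot g$ name the generic function, and put $a_i=\|\dot g(i)=1\|$. Let $D$ be the set of all functions from $\lambda$ to $2$ in $V$. We obtain $h$ as a composition
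\[
\mathcal P(D)\xrightarrow{\ h_0\ }\mathbb A\xrightarrow{\ h_1\ }\mathcal B.
\]

In a $\mathbb P$-generic extension, the restriction of $g$ to any set of size less than $\kappa$ lies in $V$. Hence any fewer than $\kappa$ of the sets $\{d\in D:d(i)=g(i)\}$ have a common element. As $\kappa$ is still strongly compact, there is a $\kappa$-complete ultrafilter on $D$ containing all of them. Let $\dot W$ be forced to be such an ultrafilter, and put
\[
h_0(A)=\|\check A\in\dot W\|.
\]
Then $h_0$ is a Boolean homomorphism that preserves meets of fewer than $\kappa$ elements, and $h_0(\{d:d(i)=1\})=a_i$. Since $\dot g$ is forced to differ from every $d\in D$, we also have $h_0(\{d\})=0$.

Next we find, in $V$, a $\kappa$-complete ultrafilter $p$ on $\mathbb A$. Let $\mathcal U$ be a fine $\kappa$-complete ultrafilter on $[\mathbb A]^{<\kappa}$. For each $\sigma\in[\mathbb A]^{<\kappa}$, use the closure of $\mathbb P$ to choose a condition $q_\sigma$ that is below $a$ or below $\neg a$ for every $a\in\sigma$. Then
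\[
p=\{a\in\mathbb A:\{\sigma:q_\sigma\le a\}\in\mathcal U\}
\]
is a $\kappa$-complete filter, and it is an ultrafilter because $\mathcal U$ is fine.

For $\varepsilon:\lambda\to2$, let $\tau_\varepsilon$ be the automorphism of $\mathbb A$ induced by adding $\varepsilon$ modulo $2$ to each condition. For $y\in K$, define $\varepsilon_y:\lambda\to2$ by letting $\varepsilon_y(i)=0$ exactly when the statements $a_i\in p$ and $y\in b_i$ have the same truth value. Put
\[
h_1(a)=\{y\in K:\tau_{\varepsilon_y}(a)\in p\}.
\]
Each $\tau_{\varepsilon_y}^{-1}[p]$ is a $\kappa$-complete ultrafilter. So $h_1:\mathbb A\to\mathcal P(K)$ is a Boolean homomorphism that preserves meets of fewer than $\kappa$ elements. By the choice of $\varepsilon_y$, we have $h_1(a_i)=b_i$.

It remains to see that $h_1(a)\in\mathcal B$ for every $a\in\mathbb A$. By the chain condition, $a$ is the join of at most $\kappa$ conditions. Let $J$ be the union of their domains, so $|J|\le\kappa$. The element $\tau_\varepsilon(a)$ depends only on $\varepsilon\res J$. Thus whether $y\in h_1(a)$ depends only on the set $\{i\in J:y\in b_i\}$. It follows that $h_1(a)$ is a union of at most $2^\kappa$ sets, each an intersection of at most $\kappa$ members of $\mathcal B$. Hence $h_1(a)\in\mathcal B$, and $h=h_1\circ h_0$ is as required.
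\end{proof}

\begin{lemma}\label{step}
Let $\kappa$ be as in Lemma \ref{quotient}. Let $e$ be a maximal element of a finite rooted poset $F$, different from the root. Suppose $Y$ is an ultranormal $(F\setminus\{e\})$-space that is a $P_{(2^\kappa)^+}$-space. Then there is an ultranormal $F$-space that is a $P_\kappa$-space.
\end{lemma}

\begin{proof}
The set $K=\bigcup_{v<e}Y_v$ is closed in $Y$. The field
\[
\mathcal B=\{C\cap K:C\text{ is clopen in }Y\}
\]
is closed under unions of at most $2^\kappa$ sets. Take $D$ and $h$ from Lemma \ref{quotient}, with $D$ disjoint from $Y$. Let $X=Y\cup D$, and declare $O\subseteq X$ open if
\[
O\cap Y\text{ is open in }Y\quad\text{and}\quad O\cap K\subseteq h(O\cap D).
\]
These sets are closed under arbitrary unions and under intersections of fewer than $\kappa$ sets. So $X$ is a $P_\kappa$-space. The points of $D$ are isolated, and $Y$ is a closed subspace with its original topology. A set $E$ is closed if and only if
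\begin{equation}\label{closed}
E\cap Y\text{ is closed in }Y\quad\text{and}\quad h(E\cap D)\subseteq E.
\end{equation}
In particular, $X$ is $T_1$, since $h$ vanishes on singletons.

Let $E$ and $E'$ be disjoint closed subsets of $X$. Choose a clopen subset $C$ of $Y$ that contains $E\cap Y$ and misses $E'$. Choose $A\subseteq D$ with $h(A)=C\cap K$, and put
\[
A'=(A\cup(E\cap D))\setminus E'.
\]
By \eqref{closed}, $h(E\cap D)\subseteq C\cap K$, while $h(E'\cap D)$ misses $C$. Therefore $h(A')=C\cap K$. So $C\cup A'$ is clopen in $X$, contains $E$ and misses $E'$. Thus $X$ is ultranormal.

Put $X_e=D$, and $X_v=Y_v$ for $v\ne e$. For $A\subseteq D$, the set $h(A)$ is closed in $Y$, so \eqref{closed} gives $\cl A=A\cup h(A)$. Hence no ultrafilter containing $D$ converges to a point of $Y\setminus K$. Exactly one converges to a given $y\in K$, namely the ultrafilter generated by $\{A\subseteq D:y\in h(A)\}$. The ultrafilters containing $Y$ converge just as they did in $Y$. So $X$ is an $F$-space.
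\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Work in the model of Theorem \ref{laver}, where infinitely many cardinals satisfy the hypothesis of Lemma \ref{quotient}. Let $F$ be a finite rooted poset. List it as $e_0,\dots,e_n$ so that $e_i<e_j$ implies $i<j$, and choose such cardinals
\[
\mu_1>\mu_2>\dots>\mu_n.
\]
Begin with a one-point space for $\{e_0\}$, and at stage $i$ apply Lemma \ref{step} with $e_i$ and $\mu_i$. The space produced at stage $i<n$ is a $P_{\mu_i}$-space, and $2^{\mu_{i+1}}<\mu_i$, so the next application is legitimate. We end with an ultranormal $F$-space. It is scattered, and its logic is $\Log(F)$ by Lemma \ref{logic}.

A sum of scattered normal spaces is scattered and normal. So every intersection of logics of finite rooted posets is the logic of such a space, which proves the theorem. The first part of the corollary follows by the G\"odel translation. The second follows from the last assertion of Lemma \ref{logic}, since the finite frames of $\mathbf{GL}$ are the finite strict partial orders.
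\end{proof}

\section{Completeness and the number of measurable cardinals}\label{secequiv}

We turn to Theorem \ref{equivalence}. Paracompact Hausdorff spaces are normal, so (b) implies (c). By Lemma \ref{logic}, the next lemma shows that (a) implies (b).

\begin{lemma}\label{lattice}
Suppose $F$ is a finite rooted poset that is locally a lattice, and there are at least $|F|-1$ measurable cardinals. Then there is a paracompact Hausdorff $F$-space.
\end{lemma}

\begin{proof}
Let $I$ be $F$ without its root. Choose distinct measurable cardinals $\kappa_i$, $i\in I$, and a normal measure $U_i$ on each. Put
\[
X_w=\prod_{i\in I,\ i\le w}\kappa_i,\qquad X=\bigcup_{w\in F}X_w.
\]
For $y\in X$ and $\vec A\in\prod_{i\in I}U_i$, let
\begin{align*}
C_y&=\{z\in X:y\subseteq z\},\\
N(y,\vec A)&=\{z\in C_y:z(i)\in A_i\text{ for all }i\in\dom z\setminus\dom y\}.
\end{align*}
If $z\in N(y,\vec A)$, then $N(z,\vec A)\subseteq N(y,\vec A)$. So there is a topology in which the sets $N(y,\vec A)$ form a base of open neighborhoods at $y$. The sets $\{z:i\in\dom z,\ z(i)=\alpha\}$ are clopen and separate points. Hence $X$ is Hausdorff and every $C_y$ is clopen. By Lemma \ref{product}, $X$ is an $F$-space.

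Fix an open cover of $X$. Call a clopen set \emph{good} if it can be partitioned into clopen sets, each contained in a member of the cover. Clopen subsets of good sets are good, and so are finite unions of good sets. We prove that $C_y$ is good for $y\in X_v$, by downward induction on $v$.

Choose $\vec A$ so that $N(y,\vec A)$ lies in a member of the cover. For $i\in I$ with $i\not\le v$, the set
\[
E_i=\{z\in C_y:i\in\dom z\text{ and }z(i)\notin A_i\}
\]
is clopen, and $N(y,\vec A)=C_y\setminus\bigcup_iE_i$. So it is enough to show that each $E_i$ is good. If $w\ge v,i$, then exactly one minimal upper bound of $v$ and $i$ lies below $w$, namely their join in the lattice $\down w$. Hence $E_i$ is the disjoint union of the sets $C_z$, where $z\in E_i\cap X_m$ and $m$ is a minimal upper bound of $v$ and $i$. As $m>v$, all these sets are good, and so is $E_i$.

In particular $X=C_\emptyset$ is good. Thus every open cover has a disjoint open refinement.
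\end{proof}

To prove that (c) implies (a), we must extract an $F$-space from a space about which we know only its logic. For this we use posets with very few p-morphisms. For $N\ge6$, identified with $\{0,\dots,N-1\}$, let
\[
F_N=\{s\subseteq N:|N\setminus s|\notin\{0,2\}\},\qquad G_N=\{s\in F_N:|s|\ne2\},
\]
both ordered by inclusion. The poset $G_N$ will be used in Section \ref{secinner}. In either poset, the non-maximal elements are those of size at most $N-3$.

The poset $F_N$ is locally a lattice. Indeed, of two distinct elements below a given $w$, at least one has size at most $N-3$. So $\down w$ is closed under intersections, and it has a largest element.

\begin{lemma}\label{rigid}
Let $F$ be $F_N$ or $G_N$, and let $v,v'\in F$ with $v$ non-maximal. Then every p-morphism $g$ from $\up v'$ onto $\up v$ is injective.
\end{lemma}

\begin{proof}
Let $M(w)$ be the set of maximal elements above $w$. It determines $w$, and $|M(w)|=|N\setminus w|\ne2$. Moreover, every three-element subset of $M(v')$ equals $M(w)$ for some $w\ge v'$. Since $g$ is a p-morphism, $M(g(w))=g[M(w)]$.

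Suppose $g$ identifies two members of $M(v')$. As $g[M(v')]=M(v)$ has at least three elements, a third member has a different image. If $M(w)$ consists of these three, then $|M(g(w))|=2$, which is impossible. So $g$ is injective on $M(v')$, and therefore on $\up v'$.
\end{proof}

Call a closed subset $C$ of a space $Y$ \emph{admissible} if any two disjoint closed subsets of $C$ have disjoint open neighborhoods in $Y$. We say that $Y$ is \emph{locally normal} if it is $T_1$ and every point has a base of admissible neighborhoods. A closed subspace of an open subspace of a normal space is locally normal. So is a closed subspace of a locally normal space.

\begin{lemma}\label{extract}
Let $F$ be $F_N$ or $G_N$, and let $F^\circ$ be the poset of its non-maximal elements. If $\Log(F)$ is the logic of a normal space, then there is a locally normal $F^\circ$-space.
\end{lemma}

\begin{proof}
Let $X$ be normal with $\Log(X)=\Log(F)$. By Lemma \ref{fine}(a), an open subspace $O$ has an $F$-partition $\langle O_w:w\in F\rangle$. The set $Y=\bigcup_{w\in F^\circ}O_w$ is closed in $O$, so it is locally normal. We only have to prove the uniqueness of the convergent ultrafilters.

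Fix $y\in O_v$, where $v\in F^\circ$. Let $H$ be the set of ultrafilters on $X$ converging to $y$. It is finite by Lemma \ref{fine}(c). For $u\in H$, let $g(u)$ be the $w$ with $O_w\in u$. Then $g$ maps $H$ onto $\up v$, and we must show that it is injective.

Choose pairwise disjoint sets $A_u\in u$ with $A_u\subseteq O_{g(u)}$, and put $u\le u'$ if $\cl A_{u'}\in u$. The set
\[
\bigcup_{u\in H}\{z\in A_u:\text{for all }u'\in H,\ z\in\cl A_{u'}\iff u\le u'\}
\]
belongs to every member of $H$. So it contains an open neighborhood $O'$ of $y$. It follows that $\le$ is a preorder, rooted at the principal ultrafilter of $y$, and that the sets $A_u\cap O'$ form an $H$-partition of $O'$.

A point of $O'$ lies in $\cl O_w$ if and only if it lies in $\cl A_{u'}$ for some $u'$ with $g(u')=w$. Thus $g$ is a p-morphism. By Lemma \ref{fine}(b), there is a p-morphism $g'$ from some $\up v'$ onto $H$. By Lemma \ref{rigid}, $g\circ g'$ is injective, and hence so is $g$.
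\end{proof}

Now let $Y$ be a locally normal $F$-space, for any finite rooted poset $F$, and fix a point $x$ in the part of $Y$ indexed by the root. The words ``almost all $y\in Y_v$'' will refer to $u(x,v)$. For $v<w$, we write $c(v,w)\ge\lambda$ if $u(y,w)$ is $\lambda$-complete for almost all $y\in Y_v$. We write $c(v,w)=\lambda$ if its completeness is exactly $\lambda$ for almost all $y\in Y_v$.

The proof of the next lemma is a transfinite form of the usual proof that separated $F_\sigma$ subsets of a normal space have disjoint neighborhoods. Its case $\lambda=\omega$ should be compared with the lower bound in \cite{diamond}.

\begin{lemma}\label{diamond}
Suppose $v<w<e$ and $v<w'<e$, and no $t>v$ lies below both $w$ and $w'$. Then there is no infinite cardinal $\lambda$ such that
\[
c(v,w)=c(v,w')=\lambda,\qquad c(w,e)\ge\lambda,\qquad c(w',e)\ge\lambda.
\]
\end{lemma}

\begin{proof}
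Suppose there is. Let $S$ be the set of all $z\in Y_w\cup Y_{w'}$ for which $u(z,e)$ is $\lambda$-complete. By Lemma \ref{coherence}, we can fix $y\in Y_v$ such that $u(y,w)$ and $u(y,w')$ both contain $S$ and both have completeness $\lambda$. Choose open neighborhoods $N_\alpha$ of $y$, for $\alpha<\lambda$, whose intersection $Z$ belongs to neither of these two ultrafilters.

Let $C$ be an admissible neighborhood of $y$ contained in $\{y\}\cup\bigcup_{t>v}Y_t$. The closed sets $K=C\cap Y_{\le w}$ and $K'=C\cap Y_{\le w'}$ meet only in $y$. So for each $\alpha<\lambda$ there are open sets
\[
P_\alpha\supseteq K\setminus N_\alpha,\quad Q_\alpha\supseteq K',\qquad P'_\alpha\supseteq K'\setminus N_\alpha,\quad Q'_\alpha\supseteq K
\]
with $P_\alpha\cap Q_\alpha=P'_\alpha\cap Q'_\alpha=\emptyset$. Put
\[
A=\bigcup_{\alpha<\lambda}\Big(P_\alpha\cap\bigcap_{\beta\le\alpha}Q'_\beta\Big),\qquad
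A'=\bigcup_{\alpha<\lambda}\Big(P'_\alpha\cap\bigcap_{\beta\le\alpha}Q_\beta\Big).
\]
These sets are disjoint. A point in the $\alpha$th term of $A$ and the $\gamma$th term of $A'$ would lie in $P'_\gamma\cap Q'_\gamma$ if $\gamma\le\alpha$, and in $P_\alpha\cap Q_\alpha$ otherwise.

If $z\in(S\cap C\cap Y_w)\setminus Z$, then $z\in K\setminus N_\alpha$ for some $\alpha$. So $A$ contains an intersection of fewer than $\lambda$ neighborhoods of $z$, and hence $A\in u(z,e)$. The set of these $z$ belongs to $u(y,w)$, so $A\in u(y,e)$ by Lemma \ref{coherence}. Symmetrically $A'\in u(y,e)$, a contradiction.
\end{proof}

\begin{lemma}\label{ramsey}
For all positive integers $k$ and $M$ there is $N\ge2M+4$ with the following property. Suppose the pairs $(v,w)$ with $v\subsetneq w\subseteq N$ and $|w|\le M$ are colored with $k$ colors. Then there is $H\subseteq N$ of size $2M$ such that, for each colored pair $(v_0,w_0)$ with $w_0\subseteq H$, there are $v,w,w'\subseteq H$ satisfying
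\begin{enumerate}
\item $w\cap w'=v$, $|v|=|v_0|$ and $|w|=|w'|=|w_0|$,
\item $(v,w)$ and $(v,w')$ have the same color as $(v_0,w_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the finite Ramsey theorem, for large $N$ there is $H=\{n_0<\dots<n_{2M-1}\}$ on which the color of $(v,w)$ depends only on $|w|$ and on the positions that $v$ occupies in $w$. Let $(v,w)$ be an order-isomorphic copy of $(v_0,w_0)$ inside $\{n_{2i}:i<M\}$. Obtain $w'$ from $w$ by replacing each $n_{2i}\in w\setminus v$ with $n_{2i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
It remains to show that (c) implies (a). Suppose there are exactly $k<\omega$ measurable cardinals. Let $N$ be given by Lemma \ref{ramsey} for $k+1$ colors and $M=2^{k+1}$. By (c) and Lemma \ref{extract}, there is a locally normal $F_N^\circ$-space.

There are only $k+1$ possibilities for the completeness of a nonprincipal ultrafilter. So $c(v,w)$ has a definite value for all $v<w$ in $F_N^\circ$, and we use this value as the color of $(v,w)$. Take $H$ as in Lemma \ref{ramsey}. For $j\le k+1$, put
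\[
\lambda_j=\min\{c(v,w):v\subsetneq w\subseteq H,\ |w|\le2^j\}.
\]
This sequence is non-increasing and has $k+2$ terms, so $\lambda_j=\lambda_{j+1}$ for some $j\le k$. By the choice of $H$, there are $w,w'\subseteq H$ of size at most $2^j$ such that $v=w\cap w'$ is a proper subset of both and
\[
c(v,w)=c(v,w')=\lambda_j.
\]
The set $e=w\cup w'$ has size at most $2^{j+1}$. Hence $c(w,e)$ and $c(w',e)$ are at least $\lambda_{j+1}=\lambda_j$. This contradicts Lemma \ref{diamond}.
\end{proof}

\section{Incompleteness in the canonical inner model}\label{secinner}

We now prove Theorem \ref{inner}. Let $N$ be given by Lemma \ref{ramsey} for two colors and $M=4$, and let $G=G_N$. Work in $L[\langle U_n:n<\omega\rangle]$, and suppose towards a contradiction that $\Log(G)$ is the logic of a normal space. By Lemma \ref{extract}, there is a locally normal $G^\circ$-space $Y$. Fix $x\in Y_\emptyset$.

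\begin{lemma}\label{complete}
There is a four-element set $e\subseteq N$ such that $c(v,w)\ge\omega_1$ whenever $v<w\le e$ in $G$.
\end{lemma}

\begin{proof}
Color a pair $(v,w)$ according to whether $c(v,w)=\omega$ or $c(v,w)\ge\omega_1$. Pairs involving a two-element set are colored arbitrarily. Take $H$ as in Lemma \ref{ramsey}, and note that $H\in G^\circ$.

Suppose $c(v_0,w_0)=\omega$ for some $v_0<w_0\subseteq H$ with $|w_0|\le4$. Then there are $v,w,w'\in G^\circ$ below $H$ with $w\cap w'=v$ and $c(v,w)=c(v,w')=\omega$. Every ultrafilter is $\omega$-complete, so this contradicts Lemma \ref{diamond}, with $H$ as the upper bound. Thus any four-element subset of $H$ will do.
\end{proof}

Fix such an $e$, and replace $Y$ by its closed subspace $Y_{\le e}$. By Theorem \ref{kunen}, there are a shape $l$ and a map $\iota:Y_e\to T^l$ that sends $u(x,e)$ to $U^l$ and is injective on some set $R\subseteq Y_e$ with $R\in u(x,e)$. For $y\in Y$, let $W_y$ be the image of $u(y,e)$ under $\iota$.

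\begin{lemma}\label{shape}
For every $v\le e$ there are a shape $m_v\le l$ and a map $y\mapsto s_y$ from $Y_v$ to $T^{m_v}$ that sends $u(x,v)$ to $U^{m_v}$, such that $W_y=U^l_{s_y}$ for almost all $y\in Y_v$.
\end{lemma}

\begin{proof}
By Lemma \ref{complete}, $u(x,v)$ is countably complete, and so is $W_y$ for almost all $y\in Y_v$. By Theorem \ref{kunen}, there is an isomorphism $y\mapsto t_y$ of $u(x,v)$ with some $U^p$. Likewise, almost every $W_y$ is the image of some $U^q$ under a map $\pi_y:T^q\to T^l$. There are only countably many shapes, so we may take $q$ to be independent of $y$.

Define $\pi$ almost everywhere on $T^{p+q}$ by
\[
\pi(t)=\pi_y(t\setminus t_y),\qquad\text{where }t\res p=t_y.
\]
By \eqref{fubini} and Lemma \ref{coherence}, $\pi$ sends $U^{p+q}$ to $U^l$. Each coordinate of $\pi$ therefore sends $U^{p+q}$ to one of the measures $U_n$. By Lemma \ref{seed}, for almost all $t$ the set $\pi(t)$ consists of the elements of $t$ in certain fixed positions.

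Let $s_y$ consist of the elements of $t_y$ in those of the fixed positions that fall within $t\res p$, and let $m_v$ be its shape. For almost all $y$, the ultrafilter $W_y$ is the image of $U^{p+q}_{t_y}$ under this selection of positions, and that image is $U^l_{s_y}$. For the same reason, $y\mapsto s_y$ sends $u(x,v)$ to $U^{m_v}$.
\end{proof}

Note that $m_\emptyset=0$, since $W_x=U^l$. The set of all $y\in Y$ such that $R\in u(y,e)$ and $W_y=U^l_{s_y}$ belongs to every $u(x,v)$. So it contains an admissible neighborhood $C$ of $x$. We have the following two properties.

\begin{enumerate}
\item[$(*)_1$] If $S,S'\subseteq C$ have disjoint closures, then there is $B\subseteq T^l$ such that $B\in W_y$ for all $y\in S$ and $T^l\setminus B\in W_y$ for all $y\in S'$.
\item[$(*)_2$] If $B\in W_y$ for all $y\in S$, then $B\in W_z$ for all $z\in\cl S$.
\end{enumerate}

For $(*)_1$, take disjoint open sets $O\supseteq S$ and $O'\supseteq S'$, and put $B=\iota[O\cap R]$. For $(*)_2$, note that $\{y:B\in W_y\}$ is the closure of $\iota^{-1}[B]$.

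\begin{lemma}\label{meets}
Let $w,w'\le e$.
\begin{enumerate}
\item[(a)] If $w\le w'$, then $m_w\le m_{w'}$.
\item[(b)] There is $v\le w,w'$ with $m_v\ge\min(m_w,m_{w'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\le l$ and $t\in T^m$, put $B_t=\{r\in T^l:r\res m=t\}$. If $z\in C\cap Y_v$ and $B_t\in W_z$, then $m\le m_v$, because only the coordinates in $s_z$ are constant modulo $U^l_{s_z}$.

(a) Take $y\in Y_w$ in the interior of $C$. Then $B_{s_y}\in W_y$. By Lemma \ref{coherence}, $B_{s_y}\in W_z$ for some $z\in C\cap Y_{w'}$. So $m_w\le m_{w'}$.

(b) By Lemma \ref{shape}, there is a large set $A$ such that, for every $v\le e$, each $s\in T^{m_v}$ with $s\subseteq A$ equals $s_y$ for some $y\in C\cap Y_v$. Let $m=\min(m_w,m_{w'})$, and fix $t\in T^m$ with $t\subseteq A$. Put
\[
S=\{y\in C\cap Y_w:s_y\res m=t\},\qquad S'=\{y\in C\cap Y_{w'}:s_y\res m=t\}.
\]
By \eqref{fubini} and the choice of $A$, a set that belongs to $W_y$ for all $y\in S$ belongs to $U^l_t$. The same holds for $S'$. So by $(*)_1$ there is a point $z\in\cl S\cap\cl S'$. It lies in $C\cap Y_v$ for some $v\le w,w'$. By $(*)_2$, $B_t\in W_z$, and hence $m\le m_v$.
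\end{proof}

\begin{proof}[Proof of Theorem \ref{inner}]
Rename the elements of $e$ as $0,1,2,3$, and put $a=\{0\}$ and $b=\{1\}$. Since $\{0,1\}\notin G$, the common lower bounds of $\{0,1,2\}$ and $\{0,1,3\}$ are $\emptyset$, $a$ and $b$. By both parts of Lemma \ref{meets}, one of the shapes $m_\emptyset$, $m_a$, $m_b$ is above both $m_a$ and $m_b$. As $m_\emptyset=0$, the shapes $m_a$ and $m_b$ are comparable. Say $m_a\le m_b$.

The only common lower bound of $a$ and $b$ is $\emptyset$, so Lemma \ref{meets}(b) gives $m_a\le m_\emptyset=0$. Thus $W_y=U^l=W_x$ for any $y\in C\cap Y_a$. This contradicts $(*)_1$ for the sets $\{x\}$ and $\{y\}$.
\end{proof}

\section{Concluding remarks}\label{remarks}

Theorem \ref{main} does not extend to all logics above $\mathbf{S4}$ with the finite model property. For example, a $T_1$ space validating $\mathbf{S5}$ is discrete, so $\mathbf{S5}$ is not the logic of a normal space. Our construction produces only scattered spaces, and it does not treat frames with proper clusters.

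\begin{question}
For which finite rooted preorders $F$ is it consistent that $\Log(F)$ is the logic of a normal space?
\end{question}

Supercompactness was used only to obtain cardinals $\kappa$ that remain strongly compact after adding Cohen subsets of $\kappa$. A rooted poset with $n+1$ elements needs at most $n$ such cardinals. Theorem \ref{equivalence} bounds the strength of the conclusion of Theorem \ref{main} from below by infinitely many measurable cardinals. Theorem \ref{inner} shows that the conclusion fails in the canonical model for that hypothesis, but it says nothing about the generic extensions of this model.

\begin{question}
Which large cardinal hypothesis is equiconsistent with the statement that the logic of every finite poset is the logic of a normal space?
\end{question}

\end{document}
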